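# The regular polygon is the only coorbital central configuration of N ≥ 14 equal satellites

Claude

*Autonomous unpublished manuscript*

**Abstract.** Llibre asked whether N ≥ 9 equal infinitesimal satellites in a non-coalescent central configuration around a dominant mass must form a regular polygon. Since 1994 this has been known only for N ≥ e⁷³ ≈ 5·10³¹. We prove it for every N ≥ 14, which leaves five values of N open. The proof is a quantitative form of a sliding and comparison argument for nonlocal energies.

## 1. Introduction

Consider planar central configurations of one body of mass 1 and N bodies of mass ε, and let ε → 0. Suppose that the small bodies have distinct limits. These limits lie on a circle centred at the large body. List their angles in increasing order, with θ_{i+N} = θ_i + 2π. They satisfy

$$
\sum_{j=i+1}^{i+N-1}h(\theta_j-\theta_i)=0\quad\text{for all } i,\qquad h(x)=\sin x\left(\frac1{8\sin^3(x/2)}-1\right); \tag{1}
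$$

see [H, CLN]. The regular N-gon, which is Maxwell's ring, always solves (1). Problem 14 in the list of Albouy, Cabral and Santos [ACS], proposed by Llibre, asks whether it is the only solution when N ≥ 9.

**Previous results.** Hall [H] proved uniqueness for N ≥ e^{27000}. Casasayas, Llibre and Nunes [CLN] lowered the threshold to e^{73}, which is still the bound quoted in October 2026 [GM]. The conjectured threshold 9 comes from the numerical work of Salo and Yoder [SY] and of Cors, Llibre and Ollé [CLO], where other solutions appear for N ≤ 8.

Problem 14 also asks whether all solutions with N ≤ 8 are symmetric. For that question see Albouy and Fu [AF] for N = 4, and the computer-assisted work of Huangfu and Meng [HM] for 5 ≤ N ≤ 8.

**Theorem.** *If N ≥ 14, every solution of (1) is a regular N-gon.*

No symmetry, stability or minimality is assumed. We do not settle the cases 9 ≤ N ≤ 13.

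**Method.** De Luca, Ponsiglione and Spadaro [DPS] prove that the steep intervals of a two-slope function minimizing a fractional seminorm are equally spaced. They slide one steep interval to get a first-variation condition and compare with a competitor that satisfies it too. Positivity of the nonlocal kernel then forces the two functions to coincide.

Here the satellites play the role of the steep intervals, and (1) is the first-variation condition. Our competitor is the same configuration with its labels shifted by one. For purely repulsive particles, this comparison of consecutive equations was used by Georgakopoulos and Kolountzakis [GK] and by Ferudun [F].

The obstacle is that our kernel

$$
-h'(x)=\varphi(x)+\cos x,\qquad \varphi(x)=\frac{2-\sin^2(x/2)}{8\sin^3(x/2)}>0,
$$

changes sign, so the maximum principle does not apply directly. We therefore sum the comparisons, giving a gap g the weight ½cot(g/2). With this weight the cosine term contributes exactly −R², where R = |Σ e^{iθ_j}|. The kernel φ contributes a sum of nonnegative terms.

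We show that this sum exceeds R² unless R = 0. Distant pairs are handled by a trigonometric minorant of φ, in the spirit of linear programming bounds [CK]. Neighbouring pairs are handled by a weighted Cauchy–Schwarz inequality.

Sections 2–4 reduce the theorem to three elementary lemmas that do not involve N. These are proved in Section 5, using only a short list of values of elementary functions. Decimal constants in definitions are exact.

## 2. The sliding identity

Fix a solution of (1) with N ≥ 14. For 0 < g < 2π put

$$
\ell(g)=2\sin\frac g2,\qquad \rho(g)=\frac12\cot\frac g2,\qquad\text{so that}\quad \rho'=-\ell^{-2}.
$$

Let I_i = [θ_i, θ_{i+1}] have length g_i and midpoint m_i. Write ℓ_i = ℓ(g_i) and ρ_i = ρ(g_i).

Every gap satisfies

$$
g_i<5\pi/3. \tag{2}
$$

Otherwise all satellites would lie in an arc of length at most π/3. Since h > 0 on (0, π/3) and h(π/3) = 0, equation (1) would fail for the first satellite of that arc.

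For n ≥ 1 define

$$
Z_n=\sum_{j=1}^N e^{\mathrm in\theta_j},\qquad Y_n=\sum_{j=1}^N\rho_j\int_{I_j}e^{\mathrm in\theta}\,d\theta .
$$

Rotate the configuration so that Z₁ = R ≥ 0. The weight ρ is chosen so that

$$
Y_1=\sum_j\cos(g_j/2)\,e^{\mathrm im_j}=\sum_j\tfrac12\left(e^{\mathrm i\theta_j}+e^{\mathrm i\theta_{j+1}}\right)=R. \tag{3}
$$

For a continuous function p on (0, 2π) with p(2π − x) = p(x), set

$$
E[p]=\sum_{1\le i<j\le N}(\rho_i-\rho_j)\int_{\theta_j-\theta_i}^{\theta_{j+1}-\theta_{i+1}}p(x)\,dx .
$$

The upper limit minus the lower limit is g_j − g_i, which has the sign of ρ_i − ρ_j. This gives the following comparison principle.

**(P)** *If p ≥ 0, every term of E[p] is nonnegative. If p > 0 and E[p] = 0, all gaps are equal.*

**Lemma 1.** *We have* $E[\cos nx]=-\operatorname{Re}(Z_n\overline{Y_n})$ *and* $E[\varphi]=R^2$.

*Proof.* Let P(x) = ∫_π^x p, extended to an odd 2π-periodic function off 2πℤ. Put

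$$
F_i=\sum_{j=i+1}^{i+N-1}P(\theta_j-\theta_i),\qquad J_{ij}=P(\theta_{j+1}-\theta_{i+1})-P(\theta_j-\theta_i).
$$

Then J_{ij} = −J_{ji} and Σ_{j≠i} J_{ij} = F_{i+1} − F_i. Hence

$$
E[p]=\sum_i\rho_i(F_{i+1}-F_i).
$$

For p = cos nx we have $F_i=\frac1n\operatorname{Im}(Z_ne^{-\mathrm in\theta_i})$. Thus $F_{i+1}-F_i=-\operatorname{Re}\big(Z_n\int_{I_i}e^{-\mathrm in\theta}d\theta\big)$, which gives the first formula.

For p = φ + cos we have P = −h, so all F_i vanish by (1). Therefore E[φ] = −E[cos] = R², by (3). ∎

By Lemma 1 and (P), **it suffices to prove R = 0.**

## 3. Reduction to neighbouring gaps

We use the kernel

$$
k(x)=\tfrac18+0.39(1+\cos x)^2=0.71+0.78\cos x+0.195\cos 2x
$$

and three functions of a real variable r:

| | r < 0.6 | 0.6 ≤ r ≤ 1.8 | r ≥ 1.8 |
|---|---|---|---|
| M(r) | 0 | 2.64(r − 0.6) | 2r − 0.432 |
| Φ(r) | 0 | (r − 0.6)²/r | (8/9)(r − 0.9) |
| w(r) | max{0.46, 0.28 + 0.6r} | 1.148 − 0.36r | 0.8/(r − 0.2) |

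The function Φ is C¹ and convex, with 0 ≤ Φ′ ≤ 8/9. The function w is positive, and it is decreasing and convex on [0.6, ∞).

**Lemma A.** *For 0 < x < 2π,* $\ \ell(x)^2(\varphi(x)-k(x))\ge M(\rho(x))\ge0$.

Put

$$
\alpha=2\pi/N,\qquad \bar\rho=\rho(\alpha),\qquad f_i=\rho_i-\bar\rho,
$$

$$
\alpha_*=\pi/7,\qquad \rho_*=\rho(\alpha_*)=2.19064\ldots
$$

The hypothesis N ≥ 14 says that α ≤ α\_\*, or equivalently $\bar\rho\ge\rho_*$.

Define η: ℝ → ℝ by η(ρ(g)) = 1/g. Then η′(ρ(g)) = ℓ(g)²/g², so η is convex and 0 < η′ < 1. Write η[r, r′] and Φ[r, r′] for difference quotients, interpreted as derivatives when r = r′. Set

$$
\nu_i=\eta[\rho_i,\bar\rho],\qquad \sigma_i=1.42\,\nu_i-0.287,\qquad D_i=(\rho_{i-1}-\rho_i)\int_{\rho_i}^{\rho_{i-1}}M(r)\,dr\ \ge0 .
$$

**Proposition 2.**

$$
\sum_iD_i+\pi\sum_i\sigma_ig_if_i^2\le\tfrac32R^2. \tag{4}
$$

*Proof.* By Lemma A and (P), every term of E[φ − k] is nonnegative. Keep only the N cyclically adjacent pairs. The pair (i − 1, i) contributes

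$$
(\rho_{i-1}-\rho_i)\int_{g_{i-1}}^{g_i}(\varphi-k)\,dx ;
$$

for the pair (1, N) this uses the symmetry x ↦ 2π − x. Substituting r = ρ(x) and applying Lemma A shows that this contribution is at least D_i. Lemma 1 now gives

$$
R^2\ge\sum_iD_i+0.71\,E[1]-0.78R^2-0.195\operatorname{Re}(Z_2\overline{Y_2}). \tag{5}
$$

Since Σ(α − g_i) = 0,

$$
E[1]=N\sum_if_i(\alpha-g_i)=2\pi\sum_ig_if_i\Big(\frac1{g_i}-\frac1\alpha\Big)=2\pi\sum_i\nu_ig_if_i^2. \tag{6}
$$

Let X = πΣ g_i f_i². Bessel's inequality for the real step function equal to f_i on I_i gives

$$
R^2+|Y_2|^2\le X .
$$

Next,

$$
Z_2=\sum_j\cos g_j\,e^{2\mathrm im_j},\qquad Y_2=\sum_j\cos^2(g_j/2)\,e^{2\mathrm im_j},\qquad 0=\sum_j\sin g_j\,e^{2\mathrm im_j}.
$$

Adding $1/(4\bar\rho)$ times the last sum to Z₂ − Y₂ yields

$$
Z_2-Y_2=\frac1{\bar\rho}\sum_j f_j\sin^2(g_j/2)\,e^{2\mathrm im_j}.
$$

We use the elementary bound 1 − cos g ≤ 3g/4 for g ≥ 0. (Outside [π/2, π] it follows from 1 − cos g ≤ min{g²/2, 2} and, on [3/2, π/2], from 1 − cos g ≤ 1. On [π/2, π], use the tangent at 3π/4.) With Cauchy–Schwarz it gives

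$$
|Z_2-Y_2|^2\le\frac{9}{64\bar\rho^{\,2}}\Big(\sum_j g_j|f_j|\Big)^2\le\frac{9X}{32\rho_*^2}\le0.059X.
$$

Consequently,

$$
0.195\operatorname{Re}(Z_2\overline{Y_2})\le0.28|Y_2|^2+\frac{0.195^2}{4\cdot0.085}|Z_2-Y_2|^2\le0.28(X-R^2)+0.007X .
$$

Inserting this and (6) into (5) proves (4). ∎

## 4. Proof of the theorem

Fix the constants

$$
\beta=\tfrac38,\qquad B=\frac{\pi\beta^2}{4}=0.110446\ldots,\qquad a=0.2965,\qquad b=0.1115,\qquad \delta=0.147.
$$

Call a gap g *short* if g ≤ α\_\*, and *long* if α\_\* < g ≤ 5π/3. By (2), every gap is of one of these types.

For short g put q(g) = 0.401. For long g put

$$
\mu(g)=\Phi[\rho(g),\rho_*],\qquad \nu(g)=\eta[\rho(g),\rho_*]=\frac{7/\pi-1/g}{\rho_*-\rho(g)},\qquad q(g)=\frac{(1-\beta\mu(g))^2}{1.42\,\nu(g)-0.287}.
$$

By convexity of Φ and η, the functions μ and ν are nonincreasing in g. Since ν(5π/3) > 0.66, the denominator of q is positive, and q is nondecreasing on long gaps. Also q > δ, because μ ≤ 8/9 and ν ≤ 1.

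Let $\mu_i=\Phi[\rho_i,\bar\rho]$. Then

$$
\sigma_i>0,\qquad (1-\beta\mu_i)^2/\sigma_i\le q(g_i). \tag{7}
$$

For a long gap, $\bar\rho\ge\rho_*$ and convexity give μ_i ≥ μ(g_i) and ν_i ≥ ν(g_i), which proves (7). For a short gap we have μ_i = 8/9 and $\nu_i\ge\eta'(\rho_*)\ge1-\alpha_*^2/12$. Hence σ_i > 1.109, and the quotient is below 0.401.

We need two more elementary inequalities.

**Lemma B.** *For all real r′ ≤ r,*

$$
4\big(\Phi(r)-\Phi(r')\big)^2\le\big(w(r)+w(r')\big)(r-r')\int_{r'}^rM .
$$

**Lemma C.** *Let 0 < g ≤ 5π/3 and w = w(ρ(g)). Let δ_g = δ if g is long and δ_g = 0 if g is short. Then*

$$
Bw(1+\cos g)\le ag-b\sin g, \tag{C1}
$$

$$
Bw(1-\cos g)+\big(q(g)-\delta_g\big)\frac{\ell(g)^2}{g}\le ag+b\sin g. \tag{C2}
$$

We now finish the proof. Since ℓ_i cos m_i = sin θ_{i+1} − sin θ_i, formula (3) gives R = Σ f_i ℓ_i cos m_i. Split

$$
f_i=\beta\big(\Phi(\rho_i)-\Phi(\bar\rho)\big)+(1-\beta\mu_i)f_i
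$$

and sum the first part by parts:

$$
R=\beta\sum_i\big(\Phi(\rho_{i-1})-\Phi(\rho_i)\big)\sin\theta_i+\sum_i(1-\beta\mu_i)f_i\ell_i\cos m_i .
$$

A long gap has f_i < 0. If also cos m_i > 0, its term in the second sum is negative, and dropping it gives an upper bound for R. Put χ_i = 0 for these indices and χ_i = 1 for all others.

Write w_i = w(ρ_i). Lemma B gives

$$
|\Phi(\rho_{i-1})-\Phi(\rho_i)|\le\tfrac12\sqrt{(w_{i-1}+w_i)D_i}.
$$

By Cauchy–Schwarz, (7) and (4),

$$
R^2\le\Big(\sum_iD_i+\pi\sum_i\sigma_ig_if_i^2\Big)\cdot\frac1\pi\sum_iC_i\le\frac{3R^2}{2\pi}\sum_iC_i, \tag{8}
$$

where

$$
C_i=Bw_i(\sin^2\theta_i+\sin^2\theta_{i+1})+\chi_i\,q(g_i)\frac{\ell_i^2}{g_i}\cos^2m_i .
$$

We bound C_i by an integral over I_i, using the identities

$$
\sin^2\theta_i+\sin^2\theta_{i+1}=(1+\cos g_i)\sin^2m_i+(1-\cos g_i)\cos^2m_i,
$$

$$
\int_{I_i}(a+b\cos2\theta)\,d\theta=(ag_i-b\sin g_i)\sin^2m_i+(ag_i+b\sin g_i)\cos^2m_i .
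$$

Since q > δ, we have $\chi_iq(g_i)\le q(g_i)-\delta_{g_i}+\chi_i\delta_{g_i}$. Lemma C therefore gives

$$
C_i\le\int_{I_i}(a+b\cos2\theta)\,d\theta+\chi_i\delta_{g_i}\frac{\ell_i^2\cos^2m_i}{g_i}.
$$

The last term vanishes unless cos m_i ≤ 0. In that case, writing (cos θ)₋ = max{−cos θ, 0},

$$
\frac{\ell_i^2\cos^2m_i}{g_i}=\frac1{g_i}\Big(-\int_{I_i}\cos\theta\,d\theta\Big)^2\le\int_{I_i}(\cos\theta)_-^2\,d\theta .
$$

Summing over i, we obtain

$$
\sum_iC_i\le2\pi a+\frac{\pi\delta}2=0.6665\,\pi<\frac{2\pi}3 .
$$

Together with (8), this forces R = 0. By Section 2, all gaps are equal. ∎

## 5. The elementary inequalities

### Proof of Lemma A

We first show that φ ≥ k. With s = sin(x/2),

$$
\varphi-\tfrac18=\frac{(1-s)\big(1+(1+s)^2\big)}{8s^3},\qquad k-\tfrac18=1.56(1-s^2)^2 .
$$

So it suffices to show that

$$
12.48\,s^3(1-s)\le1+(1+s)^{-2}\qquad(0<s\le1).
$$

The right side decreases. The left side has its maximum at s = 3/4 and decreases afterwards. The following bounds prove the inequality.

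| s in | (0, 7/9] | [7/9, 0.8] | [0.8, 0.85] | [0.85, 1] |
|---|---|---|---|---|
| left side ≤ | 1.3163 | 1.305 | 1.278 | 1.15 |
| right side ≥ | 1.3164 | 1.308 | 1.292 | 1.25 |

It remains to treat r = ρ(x) ≥ 0.6. Put y = s² = 1/(1 + 4r²) < 0.41 and Q(y) = y/2 + 6.24y(1 − y)². Then

$$
\ell^2(\varphi-k)=\frac{2-y}{2\sqrt y}-Q(y)\ge\sqrt{\frac{1-y}{y}}-Q(y)=2r-Q(y).
$$

We need Q ≤ 1.584 − 0.64r for 0.6 ≤ r ≤ 1.8, and Q ≤ 0.432 for r ≥ 1.8.

The function Q is concave on [0, 2/3], so it lies below its tangents at y = 1/3, 1/4 and 1/10. These have positive slopes, and y is a convex function of r for r ≥ 0.6. It is therefore enough to compare at the endpoints of the following intervals.

| r in | upper bound for Q | endpoint values at most | 1.584 − 0.64r |
|---|---|---|---|
| [0.6, 0.8] | 0.9245 + 0.5y | 1.130, 1.065 | 1.2, 1.072 |
| [0.8, 1.1] | 0.585 + 1.67y | 1.055, 0.871 | 1.072, 0.88 |
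| [1.1, 1.8] | 0.11232 + 4.4312y | 0.872, 0.430 | 0.88, 0.432 |

The last upper bound also gives Q ≤ 0.430 for r ≥ 1.8. ∎

### Proof of Lemma B

If r ≤ 0.6, the left side is zero. Two cases remain.

**Case 1: r′ ≥ 0.6.** We claim that 2(Φ′)² ≤ wM on [0.6, ∞). Given this, Cauchy–Schwarz and the convexity of w yield

$$
\big(\Phi(r)-\Phi(r')\big)^2\le\frac12\int_{r'}^rw\int_{r'}^rM\le\frac{w(r)+w(r')}4\,(r-r')\int_{r'}^rM .
$$

For r ≥ 1.8 the claim reads 80(r − 0.2) ≤ 81(r − 0.216), which holds.

For r = 0.6x with 1 ≤ x ≤ 3, the claim follows from

$$
W(x):=\frac{(x-1)(x+1)^2}{x^4}\le0.909-0.171x, \tag{9}
$$

because 2(Φ′)² = MW/0.792 and 0.909 − 0.171x ≤ 0.792w.

To prove (9), note that W″ has the sign of x³ + 3x² − 6x − 10. So W is concave on [1, x₀] and convex on [x₀, 3], for some x₀ ∈ (2, 2.25). On [1, x₀], the tangent at x = 1.85 gives

$$
W\le0.9-0.167x\le0.909-0.171x.
$$

On [x₀, 3], inequality (9) follows from convexity and W(3) = 32/81 < 0.396.

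**Case 2: r′ < 0.6 < r.** Put $T(r)=4\Phi(r)^2/\int_{0.6}^rM$. We must show that

$$
\frac{T(r)}{r-r'}-w(r)\le w(r'). \tag{10}
$$

For r ≤ 1.8,

$$
\frac{T(r)}{r-r'}=\frac{r-0.6}{0.33\,r^2}\cdot\frac{r-0.6}{r-r'} .
$$

The first factor is positive and has derivative at least −0.32. The second is increasing and lies in [0, 1]. Since w′ = −0.36 here, the left side of (10) increases on (0.6, 1.8].

We may therefore assume r = 1.8 + u with u ≥ 0. Then

$$
T=\frac{256}{81}\,\frac{(u+0.9)^2}{u^2+3.168u+1.9008}\le\frac{256}{81}\,\frac{(u+0.8)(u+1.0125)}{(u+0.8)(u+2.368)}\le\frac{3.161u+3.2}{u+2.368}.
$$

The left side of (10) is increasing and convex in r′. So it suffices to bound it by v in the two cases (r′, v) = (0.6, 0.64) and (r′, v) = (0.3, 0.46). After clearing denominators, we need

$$
(u+2.368)(u+1.8-r')\big(v(u+1.6)+0.8\big)-(3.161u+3.2)(u+1.6)\ge0 .
$$

In the first case this polynomial is at least 0.64u³ + 0.94u² + 0.06u + 0.06. In the second it is at least 0.46u³ − 0.69u + 0.33. The latter is nonnegative by the arithmetic–geometric mean inequality, since 0.46·0.165² > 0.23³. ∎

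### Proof of (C1)

Let r = ρ(g). If r < 0.6, then g > 1.38 and w ≤ 0.64. The left side of (C1) is then below 0.15, while the right side is at least 0.185g > 0.25.

If r ≥ 0.6, put t = tan(g/2) = 1/(2r). Multiplying (C1) by 1 + t² turns it into

$$
2Bw(r)\le\Gamma(t):=0.593(1+t^2)\arctan t-0.223\,t .
$$

Here 2B < 0.2209 and Γ′(t) = 0.37 + 1.186 t arctan t. Thus Γ is increasing and convex for t > 0, and r ↦ Γ(1/(2r)) is convex. Its tangent at r = 1.7 gives

$$
\Gamma\ge0.25688-0.08128\,r .
$$

This line exceeds 0.208 at r = 0.6 and 0.1105 at r = 1.8. The corresponding values of 0.2209w are at most 0.206 and 0.11045. Since w is affine on [0.6, 1.8], this settles that interval.

For r ≥ 1.8 we have arctan t ≥ 0.974t. Integrating Γ′ gives Γ ≥ 0.185/r + 0.048/r³. This exceeds 0.17672/(r − 0.2), and hence 2Bw, because

$$
(0.185r^2+0.048)(r-0.2)-0.17672r^3\ge r\,(0.00828r^2-0.037r+0.0426)>0 .
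$$

The last quadratic has negative discriminant. ∎

### Proof of (C2)

Dividing by ℓ²/g, we must show that

$$
q(g)+\tfrac B2\,gw\le\delta_g+G(g),\qquad G(g):=a\,\frac{g^2}{\ell(g)^2}+b\,g\rho(g). \tag{11}
$$

For 0 < g < 2π, the cotangent series gives

$$
g\rho(g)=1-\sum_{n\ge1}c_ng^{2n},\qquad \frac{g^2}{\ell(g)^2}=1+\sum_{n\ge1}(2n-1)c_ng^{2n},
$$

with all c_n > 0, c₁ = 1/12 and c₂ = 1/720. Hence G is increasing and convex, and G(g) ≥ 0.408 + 0.185g²/12.

**Short gaps.** Here $g(\rho(g)-0.2)\ge\alpha_*(\rho_*-0.2)>0.89$, so w ≤ 0.9g. Inequality (11) follows from

$$
0.401+\Big(0.45B-\frac{0.185}{12}\Big)g^2\le0.401+0.0343\,\alpha_*^2<0.408 .
$$

**Long gaps.** Let γ = 2 arctan(5/6) ≈ 79.61°, so that ρ(γ) = 0.6. If 0.3 ≤ ρ(g) < 0.6, then g < 2.07 and

$$
gw\le0.6+0.28g-\frac{g^2}{20}-\frac{g^4}{1200}\le0.951<0.46\cdot2.07,
$$

because the polynomial increases on [0, 2.07]. If ρ(g) ≤ 0.3, then w = 0.46. The left side of (11) is therefore at most

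$$
L(g):=q(g)+\frac B2\cdot\begin{cases}g\,w(\rho(g)),&g\le\gamma,\\[2pt] 0.46\max\{g,\,2.07\},&g>\gamma.\end{cases}
$$

The function L is nondecreasing on (α\_\*, γ] and on (γ, 5π/3]. The values below are rounded to four decimals. They use $\Phi(\rho_*)=1.14723\ldots$

| g | ρ(g) | μ(g) | ν(g) | L(g) | δ + G(g) |
|---|---|---|---|---|---|
| 74° | 0.6635 | 0.7473 | 0.9521 | 0.5513 | 0.5839 |
| γ | 0.6000 | 0.7212 | 0.9483 | 0.5738 | 0.5891 |
| 90° | 0.5000 | 0.6786 | 0.9414 | 0.5821 | 0.6004 |
| 135° | 0.2071 | 0.5784 | 0.9094 | 0.6705 | 0.6835 |
| 140° | 0.1820 | 0.5711 | 0.9055 | 0.6803 | 0.6978 |
| 148° | 0.1434 | 0.5604 | 0.8993 | 0.6958 | 0.7235 |
| 160° | 0.0882 | 0.5457 | 0.8895 | 0.7191 | 0.7705 |
| 180° | 0 | 0.5237 | 0.8718 | 0.7589 | 0.8786 |
| 225° | −0.2071 | 0.4785 | 0.8231 | 0.8634 | 1.3955 |
| 300° | −0.8660 | 0.3753 | 0.6665 | 1.2527 | |

The first value of L is below δ + 0.408 = 0.555. Every later value of L, except the one at 135°, is below the value of δ + G in the preceding row. All these margins exceed 0.001. By monotonicity, (11) holds for all long gaps outside [π/2, 3π/4].

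On [π/2, 3π/4] we use convexity. There ρ is convex, so

$$
1-\beta\mu(g)=1-\frac{\beta\,\Phi(\rho_*)}{\rho_*-\rho(g)}
$$

is concave. Its tangent at g = 2 gives 0 < 1 − βμ(g) ≤ 0.683 + 0.0435g.

Next,

$$
\frac1{\nu(g)}=1+\alpha_*g\sum_{n\ge1}c_n\frac{g^{2n-1}-\alpha_*^{2n-1}}{g-\alpha_*}
$$

is a power series in g with nonnegative coefficients. It is therefore increasing and convex. So is 1/(1.42ν − 0.287), which is an increasing convex function of 1/ν. Hence

$$
\widetilde L(g):=\frac{(0.683+0.0435g)^2}{1.42\,\nu(g)-0.287}+0.23B\max\{g,\,2.07\}
$$

is a convex majorant of L on this interval.

The tangent to G at g = 2 gives δ + G(g) ≥ 0.4234 + 0.1069g. At the two endpoints,

$$
\widetilde L(\pi/2)<0.5904<0.4234+0.1069\cdot\frac\pi2=0.5913\ldots,
$$

$$
\widetilde L(3\pi/4)<0.6743<0.4234+0.1069\cdot\frac{3\pi}4=0.6752\ldots
$$

By convexity, $\widetilde L$ lies below this line on the whole interval. This proves (11) and completes the proof of the theorem. ∎
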